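\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\HB}{\dot{\mathcal B}_{p,\kappa}}
\newcommand{\HE}{E_{p,\kappa}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A short proof of global well-posedness for the 3D rotating Navier--Stokes equations in hybrid Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Miao and Zhang on the 3D rotating Navier--Stokes equations with small, possibly highly oscillating, data in critical hybrid Besov spaces. The nonlinear estimate reduces to H\"older's inequality $L^4\cdot L^4\subset L^2$ and a geometric series. We also determine exactly when the constants are independent of the rotation speed, which corrects the original statement for slow rotation.
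\end{abstract}

\section{Introduction}

A viscous incompressible fluid, observed in a rotating frame, obeys the system
\begin{equation}\label{NSC}
\left\{
\begin{array}{l}
\partial_tu-\nu\Delta u+\Omega e_3\times u+u\cdot\nabla u+\nabla\pi=0\quad\text{in }\R^+\times\R^3,\\
\dv u=0,\\
u|_{t=0}=u_0.
\end{array}
\right.
\end{equation}
Here $\nu>0$ is the viscosity and $\Omega$ is the rotation speed about the vertical vector $e_3$; see \cite{CDGG} for the physical background.

When $\Omega=0$, global solutions exist for data that are small in a scale-invariant space. This was shown by Fujita and Kato \cite{FK} in $\dot H^{1/2}$, by Kato \cite{Kato} in $L^3$, and by Cannone \cite{Can} in $\dot B^{3/p-1}_{p,\infty}$ with $3<p<\infty$. The last result covers the oscillating fields
\begin{equation}\label{osc}
u_0(x)=\sin(x_3/\varepsilon)\,(-\partial_2\phi,\partial_1\phi,0),\qquad \phi\in\cS(\R^3),\quad \varepsilon\ll1.
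\end{equation}

When $\Omega\ne0$, the linear flow $\cG(t)$ is not uniformly bounded on $L^p$ for $p\neq2$. Hieber and Shibata \cite{HS} obtained global solutions for small data in $H^{1/2}$, uniformly in $\Omega$; for results in Fourier--Besov spaces see \cite{KY,IT}. Chen, Miao and Zhang \cite{CMZ} treated the data \eqref{osc} by measuring low frequencies in $L^2$ and high frequencies in $L^p$. We recall their spaces, leaving the frequency threshold free. The dyadic blocks $\Delta_j$ are defined in Section 2.

\begin{Def}
For $2\le q\le4$ and $j\in\Z$, put
\[
N_j^q(u)=2^{j(\frac3q-1)}\Big(\|\Delta_ju\|_{L^\infty(\R^+;L^q)}+4^j\|\Delta_ju\|_{L^1(\R^+;L^q)}\Big).
\]
Given $p\in[2,4]$ and $\kappa\ge0$, let $p_j=2$ if $2^j\le\kappa$ and $p_j=p$ if $2^j>\kappa$. The spaces $\HB$, $\HE$ and $Y_q$ are defined by the norms
\[
\|f\|_{\HB}=\sup_j2^{j(\frac3{p_j}-1)}\|\Delta_jf\|_{L^{p_j}},\qquad
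\|u\|_{\HE}=\sup_jN_j^{p_j}(u),\qquad
\|u\|_{Y_q}=\sup_jN_j^q(u).
\]
\end{Def}

For $\kappa=\Omega$, the first two are the spaces $\dot{\mathcal B}^{\frac12,\frac3p-1}_{2,p}$ and $E_p$ of \cite{CMZ}, and the norms agree with theirs up to a factor of at most $4$. Theorems 1.2 and 1.3 of \cite{CMZ} assert that, for $p\in[2,4]$ and some $c>0$ independent of $\Omega$,
\begin{itemize}
\item[(a)] every datum with $\|u_0\|_{\dot{\mathcal B}_{p,\Omega}}\le c$ has a unique solution in a small ball of $E_{p,\Omega}$;
\item[(b)] if in addition $u_0\in\dot H^{1/2}$, there is a unique solution in $C([0,\infty);\dot H^{1/2})$.
\end{itemize}
The proof of (a) splits each term of Bony's decomposition according to the position of three frequencies relative to the threshold. The proof of (b) needs two further paraproduct estimates, one of them in a weighted Besov space.

Recently Guo, Song and Yang \cite{GSY} developed an $L^q$--$L^p$ theory with threshold $\Omega^{1/2}$. It reaches $p<5$, a range we do not consider, and its case $q=2$ gives the shortest earlier proof of a statement of type (a) that we know. They already estimate the product in one Lebesgue scale at all frequencies. They still use Bony's decomposition, with different H\"older and Bernstein exponents for the paraproducts and the remainder, and their linear estimate rests on the sharp multiplier theorem of Bulj and Kova\v c \cite{BK}.

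Our proof needs neither tool. By Bernstein's inequality,
\[
Y_2\hookrightarrow\HE\hookrightarrow Y_4
\]
for every $p\in[2,4]$ and every $\kappa$. So it suffices to show that the Duhamel term maps $Y_4\times Y_4$ to $Y_2$. This single statement involves neither $p$ nor $\kappa$, and Plancherel's theorem removes $\Omega$ from it. At these exponents every pair of blocks is treated in the same way: put the higher frequency in $L^1_tL^4_x$, put the lower one in $L^\infty_tL^4_x$, and sum. The rotation then matters only for $\cG(t)u_0$, where two derivatives of the symbol are enough.

That the Duhamel term is better than the linear flow is a known principle; see Cannone and Planchon \cite{CP}. Chemin and Planchon \cite[Proposition 3.2]{ChP} use the passage from $L^4$ to $\dot B^{1/2}_{2,\infty}$ when $\Omega=0$, and such a gain is noted as a by-product in \cite[Remark 1.2]{CMZ}. Here it is the whole nonlinear argument. For uniqueness in (b) we adapt Monniaux's maximal regularity proof \cite{Mon} of the theorem of Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}, with exponents for which Plancherel's theorem suffices.

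As in \cite{CMZ}, a solution of \eqref{NSC} means a solution of
\begin{equation}\label{mild}
u=\cG(t)u_0+B(u,u),\qquad B(u,v)(t)=-\int_0^t\cG(t-s)\,\PP\dv(u\otimes v)(s)\,ds,
\end{equation}
where $\PP$ is the Leray projection. To state the results, set
\[
\Lambda=1\quad\text{if $p=2$ or $\Omega=0$},\qquad\qquad
\Lambda=\big(1+|\Omega|\kappa^{-2}\big)^2\quad\text{otherwise},
\]
where $\kappa>0$ is assumed in the second case.

\begin{Theorem}\label{main}
Let $p\in[2,4]$. There are $c,r,C>0$, depending only on $\nu$, such that for every divergence-free $u_0$ with $\Lambda\|u_0\|_{\HB}\le c$, the system \eqref{NSC} has exactly one solution in the ball $\|u\|_{\HE}\le r$. It satisfies $\|u\|_{\HE}\le C\Lambda\|u_0\|_{\HB}$ and $u-\cG(t)u_0\in Y_2$.
\end{Theorem}

\begin{Theorem}\label{sobolev}
If moreover $u_0\in\dot H^{1/2}$, then this solution belongs to $C([0,\infty);\dot H^{1/2})$, and it is the only solution in that class.
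\end{Theorem}

\begin{Remark}
Take $\kappa=\Omega$. Then $\Lambda\le4$ for $\Omega\ge1$, so we obtain (a) and (b) with $c$ independent of $\Omega$. The same holds on any range $\Omega\ge\Omega_0>0$, for $\Omega=0$, and for all $\Omega$ when $p=2$. With the threshold $\kappa=|\Omega|^{1/2}$ of \cite{GSY}, we have $\Lambda\le4$ for all $\Omega\in\R$ and all $p\in[2,4]$.
\end{Remark}

This leaves the limit $\kappa=\Omega\to0^+$ with $p>2$, in which our smallness condition depends on $\Omega$. No proof of (a) can avoid this, because uniformity fails there.

\begin{Proposition}\label{sharp}
Let $2<p\le4$ and $c,R>0$. There is $L>0$ such that, whenever $\kappa>0$ and $\Omega\ge L\kappa^2$, some divergence-free $u_0\in\cS(\R^3)$ with $\|u_0\|_{\HB}\le c$ has no solution with $\|u\|_{\HE}\le R$. For $\kappa=\Omega$, this applies to all $0<\Omega\le1/L$.
\end{Proposition}

\begin{Remark}
Thus for $p>2$ the constants can be taken uniform precisely when $|\Omega|/\kappa^2$ stays bounded, and Theorem \ref{main} gives (a) in the entire range in which it is true. The discrepancy comes from \cite[Proposition 3.1(ii)]{CMZ}, where a power of $1+\Omega t$ is absorbed into $e^{-c\lambda^2t}$ for $\lambda\gtrsim\Omega$. That step requires $\lambda^2\gtrsim\Omega$, so a lower bound on $\Omega$ is implicit in it. The proof of (b) in \cite{CMZ} uses the same step. We do not decide whether (b) is uniform as $\Omega\to0^+$ when $p>2$.
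\end{Remark}

Section 2 fixes the notation. Sections 3 and 4 contain the linear and bilinear estimates, and Section 5 deduces the two theorems. Proposition \ref{sharp}, which the theorems do not use, is proved in Section 6.

\section{Littlewood--Paley blocks and the function spaces}

Fix a smooth radial function $\varphi$, supported in $\{\frac34\le|\xi|\le\frac83\}$, with $\sum_j\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Put $\Delta_j=\varphi(2^{-j}D)$. We write $L^aL^q=L^a(\R^+;L^q)$ and $L^a_TL^q=L^a(0,T;L^q)$. Constants $C$ depend only on $\nu$ and $\varphi$.

We use the following textbook facts \cite[Chapters 1 and 2]{BCD}. The $\Delta_j$ are uniformly bounded on $L^q$, and they satisfy Bernstein's inequality
\[
\|\Delta_jf\|_{L^b}\le C2^{3j(\frac1a-\frac1b)}\|\Delta_jf\|_{L^a},\qquad 1\le a\le b\le\infty.
\]
Also $\|f\|_{\dot H^{1/2}}^2\simeq\sum_j2^j\|\Delta_jf\|_{L^2}^2$, $\dot H^{1/2}\hookrightarrow L^3$ and $L^{3/2}\hookrightarrow\dot H^{-1/2}$.

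Bernstein's inequality gives $C^{-1}N_j^4(u)\le N_j^q(u)\le CN_j^2(u)$ for $2\le q\le4$. Hence
\begin{equation}\label{sandwich}
C^{-1}\|u\|_{Y_4}\le\|u\|_{\HE}\le C\|u\|_{Y_2}.
\end{equation}
Since $2\cdot\frac83\cdot2^{j-3}<\frac34\cdot2^j$, we also have
\begin{equation}\label{support}
\Delta_j(\Delta_ku\otimes\Delta_lv)=0\qquad\text{unless }\max(k,l)\ge j-2.
\end{equation}

As usual, an element of one of our spaces is identified with the sum of its blocks, and the spaces are then complete. For $f\in\HB$ the sum converges in $\cS'$, because $\|\Delta_kf\|_{L^4}\le C2^{k/4}\|f\|_{\HB}$. For $u\in Y_4$ it converges absolutely in $L^2_TL^4$ for each finite $T$, because
\[
\|\Delta_ku\|_{L^2_TL^4}\le\min\big(T^{1/2}2^{k/4},\,2^{-3k/4}\big)\|u\|_{Y_4}.
\]
In particular, $u\otimes v=\sum_{k,l}\Delta_ku\otimes\Delta_lv$ in $L^1_TL^2$ for $u,v\in Y_4$.

\section{Decay of the Stokes--Coriolis semigroup}

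Let $n=\xi/|\xi|$. If $v\perp n$, the projection of $e_3\times v$ onto $n^\perp$ is $n_3\,n\times v$. The linear part of \eqref{NSC} therefore reads $\partial_t\hat u=-\nu|\xi|^2\hat u-\Omega n_3\,n\times\hat u$. Its solution operator is (cf.\ \cite{HS})
\begin{equation}\label{symbol}
\cG(t)=e^{\nu t\Delta}\,U(\Omega t,D),\qquad U(\tau,\xi)v=\cos(\tau n_3)\,v-\sin(\tau n_3)\,n\times v.
\end{equation}
The matrix $U(\tau,\xi)$ is real, and it is even and homogeneous of degree $0$ in $\xi$. It rotates the plane $\xi^\perp$ through the angle $-\tau n_3$, and its norm is at most $1$. On $\HB$ we define $\cG(t)$ block by block.

\begin{Proposition}\label{linear}
We have
\begin{equation}\label{lin}
N_j^2(\cG(t)f)\le C2^{j/2}\|\Delta_jf\|_{L^2},\qquad
\|\cG(t)f\|_{\HE}\le C\Lambda\|f\|_{\HB}.
\end{equation}
\end{Proposition}

\begin{proof}
Put $s=\nu4^jt$. Plancherel's theorem gives $\|\cG(t)\Delta_jf\|_{L^2}\le e^{-s/2}\|\Delta_jf\|_{L^2}$. Taking the $L^\infty$ and $L^1$ norms in $t$ proves the first bound, and settles every block with $p_j=2$.

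For the other blocks, fix $\psi\in C_c^\infty(\{\frac12<|\xi|<3\})$ equal to $1$ on the support of $\varphi$. Then
\[
\cG(t)\Delta_jf=m(2^{-j}D)\Delta_jf,\qquad m(\xi)=\psi(\xi)e^{-s|\xi|^2}U(\Omega t,\xi).
\]
The $L^p$ operator norm of $m(2^{-j}D)$ is at most $\|\mathcal F^{-1}m\|_{L^1}$. By Cauchy--Schwarz and Plancherel, this is at most $C\|m\|_{H^2}$, since $(1+|x|^2)^{-1}\in L^2(\R^3)$. Each derivative of $m$ costs at most a factor $C(1+s+|\Omega|t)$, and $|\Omega|t=\nu^{-1}|\Omega|4^{-j}s$. So
\[
\|m\|_{H^2}\le C(1+s+|\Omega|t)^2e^{-s/4}\le C\big(1+|\Omega|4^{-j}\big)^2e^{-s/8}.
\]
For $p>2$ and $2^j>\kappa$ the right side is at most $C\Lambda e^{-s/8}$. Taking the same two norms in $t$ finishes the proof.
\end{proof}

\section{Bilinear estimates}

Whenever $u\otimes v\in L^1_T(L^2+L^{3/2})$, the integral defining $B(u,v)$ converges in $H^{-2}$. As $U$ and the symbol of $\PP$ have norm at most $1$,
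\begin{equation}\label{pointwise}
|\widehat{B(u,v)}(t,\xi)|\le\int_0^t|\xi|\,e^{-\nu(t-s)|\xi|^2}\,|\widehat{u\otimes v}(s,\xi)|\,ds.
\end{equation}
The rotation plays no further role in this section.

\begin{Proposition}\label{bilinear}
For $u,v\in Y_4$,
\begin{equation}\label{tame}
N_j^2(B(u,v))\le C\sum_{k\ge j-2}2^{\frac32(j-k)}\Big(N_k^4(u)\|v\|_{Y_4}+N_k^4(v)\|u\|_{Y_4}\Big).
\end{equation}
In particular, $\|B(u,v)\|_{Y_2}\le C\|u\|_{Y_4}\|v\|_{Y_4}$.
\end{Proposition}

\begin{proof}
By \eqref{pointwise} and Plancherel's theorem,
\[
\|\Delta_jB(u,v)(t)\|_{L^2}\le C2^j\int_0^te^{-\nu4^j(t-s)/2}\|\Delta_j(u\otimes v)(s)\|_{L^2}\,ds.
\]
Young's inequality in time, followed by \eqref{support}, gives
\[
N_j^2(B(u,v))\le C2^{\frac32j}\|\Delta_j(u\otimes v)\|_{L^1L^2}
\le C2^{\frac32j}\sum_{\max(k,l)\ge j-2}\|\Delta_ku\otimes\Delta_lv\|_{L^1L^2}.
\]
For the terms with $l\le k$, H\"older's inequality yields
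\[
\sum_{l\le k}\|\Delta_ku\|_{L^1L^4}\|\Delta_lv\|_{L^\infty L^4}
\le2^{-\frac74k}N_k^4(u)\sum_{l\le k}2^{\frac l4}\|v\|_{Y_4}
\le C2^{-\frac32k}N_k^4(u)\|v\|_{Y_4}.
\]
For the remaining terms, exchange the roles of $u$ and $v$.
\end{proof}

The next estimate is needed only for the uniqueness in Theorem \ref{sobolev}.

\begin{Proposition}\label{maxreg}
For every $T>0$,
\[
\|B(u,v)\|_{L^2_TL^3}\le C\min\Big(\|u\otimes v\|_{L^2_TL^{3/2}},\ T^{1/4}\|u\otimes v\|_{L^2_TL^2}\Big).
\]
\end{Proposition}

\begin{proof}
Fix $\xi$ and apply Young's inequality in time to \eqref{pointwise}:
\[
|\xi|^{1/2}\|\widehat{B(u,v)}(\cdot,\xi)\|_{L^2(0,T)}\le|\xi|^{3/2}\min\big(T,\nu^{-1}|\xi|^{-2}\big)\,\|\widehat{u\otimes v}(\cdot,\xi)\|_{L^2(0,T)}.
\]
The factor on the right is at most $C\min(|\xi|^{-1/2},T^{1/4})$. Take the $L^2$ norm in $\xi$, and use $\dot H^{1/2}\hookrightarrow L^3$ and $L^{3/2}\hookrightarrow\dot H^{-1/2}$.
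\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sobolev}}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{linear} and \ref{bilinear} and by \eqref{sandwich}, there is $K=K(\nu)$ such that
\begin{equation}\label{K}
\|\cG(t)u_0\|_{\HE}\le K\Lambda\|u_0\|_{\HB},\qquad
\|B(u,v)\|_{\HE}\le K\|u\|_{\HE}\|v\|_{\HE}.
\end{equation}
Take $r=1/(4K)$ and $c\le r/(2K)$. The map $u\mapsto\cG(t)u_0+B(u,u)$ sends the closed ball of radius $r$ into itself, since $Kc+Kr^2<r$. Its Lipschitz constant there is at most $2Kr=\frac12$. Hence it has exactly one fixed point $u$ in the ball. By \eqref{K} we have $\|u\|_{\HE}\le2K\Lambda\|u_0\|_{\HB}$, and $B(u,u)\in Y_2$ by Proposition \ref{bilinear}.
\end{proof}

By \eqref{mild}, $u$ is divergence free, and each block $\Delta_ju$ is continuous in time with values in $L^{p_j}$. Since $\|\Delta_ju(t)\|_{L^4}\le C2^{j/4}$, it follows that $u\in C([0,\infty);\cS')$ and $u(0)=u_0$.

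\begin{proof}[Proof of Theorem \ref{sobolev}]
\textbf{Step 1.} Regularity of the solution.

Let $\alpha_j=2^{j/2}\|\Delta_ju_0\|_{L^2}$ and $\beta_j=N_j^2(u)$, so that $\alpha\in\ell^2$. By \eqref{lin} and $B(u,u)\in Y_2$, the sequence $\beta$ is bounded. Since $\|u\|_{Y_4}\le Cc$ and $N_k^4(u)\le C\beta_k$, the estimate \eqref{tame} gives
\[
\beta\le C\alpha+A\beta,\qquad (A\beta)_j=Cc\sum_{k\ge j-2}2^{\frac32(j-k)}\beta_k.
\]
The operator $A$ is convolution with a nonnegative summable sequence. We take $c$ so small that this sequence has sum at most $\frac12$. Iterating gives $\beta\le C\sum_{i<m}A^i\alpha+A^m\beta$, and $A^m\beta\to0$ in $\ell^\infty$. Hence $\|\beta\|_{\ell^2}\le2C\|\alpha\|_{\ell^2}$. So $\sum_j\Delta_ju$ converges in $\dot H^{1/2}$ uniformly in $t$. Each block is continuous in $L^2$ by \eqref{mild}, and therefore $u\in C([0,\infty);\dot H^{1/2})$.

\medskip
\textbf{Step 2.} Unconditional uniqueness.

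Let $u,v\in C([0,\infty);\dot H^{1/2})\subset C([0,\infty);L^3)$ be solutions with the same datum. Their difference $w=u-v$ satisfies $w=B(u,w)+B(w,v)$. Given $\delta>0$, choose $g\in C_c^\infty$ with $\|u_0-g\|_{L^3}<\delta$. For small $T$, both $u(t)$ and $v(t)$ stay within $\delta$ of $g$ in $L^3$ on $[0,T]$. Write
\[
w=B(u-g,w)+B(w,v-g)+B(g,w)+B(w,g).
\]
Apply the first bound of Proposition \ref{maxreg} to the first two terms, and the second bound to the last two. By H\"older's inequality,
\[
\|w\|_{L^2_TL^3}\le C\big(\delta+T^{1/4}\|g\|_{L^6}\big)\|w\|_{L^2_TL^3}.
\]
Choosing first $\delta$ and then $T$ small gives $w=0$ on $[0,T]$. If $w=0$ on some $[0,t_0]$, the integrals in $w=B(u,w)+B(w,v)$ start at $t_0$, and the same argument gives $w=0$ a little beyond $t_0$. By continuity, $w=0$ on $[0,\infty)$.
\end{proof}

\section{Proof of Proposition \ref{sharp}}

We take a dispersed datum that the rotation refocuses before the viscosity can damp it.

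Let $\hat\phi\neq0$ be real, even, smooth, and supported in the two balls of radius $\frac1{20}$ about $\pm\frac75e_3$. Put $f=(-\partial_2\phi,\partial_1\phi,0)$. This field is real, nonzero and divergence free. Its spectrum lies in $\{\frac43<|\xi|<\frac32\}$, so $\Delta_0f=f$ and its other blocks vanish. In this section, constants may also depend on $f$.

Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} states that if $\Phi$ is real and $|\Phi''|\ge\mu>0$ on an interval $I$, then $|\int_Ie^{i\Phi}a|\le C\mu^{-1/2}(\|a\|_{L^\infty}+\|a'\|_{L^1})$. On the two balls,
\[
\partial_{\xi_1}^2\frac{\xi_3}{|\xi|}=-\frac{\xi_3(|\xi|^2-3\xi_1^2)}{|\xi|^5}
\]
is bounded away from zero. Applying the lemma in $\xi_1$ to the phases $x\cdot\xi\pm\tau\xi_3/|\xi|$ gives $\|U(-\tau,D)f\|_{L^\infty}\le C\tau^{-1/2}$ for $\tau>0$. The $L^2$ norm is conserved, so
\begin{equation}\label{disp}
\|U(-\tau,D)f\|_{L^p}\le C\tau^{\frac1p-\frac12}.
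\end{equation}

With $K$ as in \eqref{K}, fix $M$ such that $M\|e^{\nu\Delta}f\|_{L^p}>R+KR^2$. Let $\lambda=2^j\in(\kappa,2\kappa]$ and $\tau=\Omega\lambda^{-2}\ge L/4$, and set
\[
u_0(x)=M\lambda\,\big(U(-\tau,D)f\big)(\lambda x).
\]
Only the $j$-th block of $u_0$ is nonzero, and $p_j=p$. By \eqref{disp}, $\|u_0\|_{\HB}\le CML^{\frac1p-\frac12}$, which is at most $c$ once $L$ is large.

On the other hand, \eqref{symbol} gives $\cG(\lambda^{-2})u_0=M\lambda\,(e^{\nu\Delta}f)(\lambda\,\cdot)$. By continuity in time,
\[
\|\cG(t)u_0\|_{\HE}\ge M\|e^{\nu\Delta}f\|_{L^p}>R+KR^2.
\]
If $u$ were a solution with $\|u\|_{\HE}\le R$, the bilinear bound in \eqref{K}, which is independent of $\Omega$ and $\kappa$, would give
\[
\|\cG(t)u_0\|_{\HE}=\|u-B(u,u)\|_{\HE}\le R+KR^2.
\]
This is a contradiction.\qed

\end{document}
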